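\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{{\rm Per}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Flatness of Lipschitz nonlocal minimal cones]{An elementary proof of the flatness of Lipschitz nonlocal minimal cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Farina and Valdinoci: if a nonlocal minimal cone is the subgraph of a function that is locally Lipschitz away from the origin, then it is a halfspace.

The proof consists in testing the equation for the difference quotients with one truncation. By homogeneity, the same factor appears on both sides of the resulting inequality, and cancelling it gives the theorem. No regularity theory, blow-up, dimension reduction or iteration is used.
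\end{abstract}

\maketitle

\section{Introduction}

Farina and Valdinoci~\cite{FaV} derived several Bernstein-type and regularity results for nonlocal minimal surfaces from the classification of the minimal cones that are Lipschitz subgraphs. The purpose of this note is to obtain this classification {\em directly from the definition of minimality}, with Rademacher's theorem and basic integration theory as the only tools.\medskip

We use the framework of Caffarelli, Roquejoffre and Savin~\cite{CRS}. Fix $s\in(0,1)$. The $s$-perimeter of a measurable set $E\subseteq\R^{n+1}$ in a ball $\Omega\subset\R^{n+1}$ is
\begin{equation}\label{PER}
\Per_s(E,\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}\frac{dX\,dY}{|X-Y|^{n+1+s}}.
\end{equation}
We call $E$ {\em $s$-minimal} if, for every ball $\Omega$ centered at the origin, $\Per_s(E,\Omega)$ is finite and does not exceed $\Per_s(F,\Omega)$ for any measurable $F$ with $F\setminus\Omega=E\setminus\Omega$. We call $E$ a {\em cone} if $tE=E$ for all $t>0$, and the {\em subgraph} of $u:\R^n\to\R$ if
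\begin{equation}\label{GRAPH}
E=\{(x,x_{n+1})\in\R^n\times\R:\ x_{n+1}<u(x)\}.
\end{equation}
The result that we prove is the following.

\begin{theorem}[Theorem 1 in~\cite{FaV}]\label{MAIN}
Let $n\ge1$ and let $E\subset\R^{n+1}$ be an $s$-minimal cone of the form~\eqref{GRAPH}, with $u$ locally Lipschitz in $\R^n\setminus\{0\}$. Then $E$ is a halfspace.
\end{theorem}

The proof in~\cite{FaV}, which follows an idea of De Giorgi~\cite{DG}, evaluates the linearized equation at a maximum point of $\partial_ju$. This is done for $u\in C^3(\R^n\setminus\{0\})$, and the general case is reduced to that one by repeated blow-ups. The reduction rests on the monotonicity formula, the improvement of flatness and the dimension reduction of~\cite{CRS}, and on the bootstrap of~\cite{BFV}. The earlier sliding argument of Figalli and Valdinoci~\cite{FiV}, which also yields Theorem~\ref{MAIN}, begins with the same reduction.

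The theorem also follows from later and more general results. Cozzi, Farina and Lombardini~\cite[Proposition~3.1]{CFL} treat all minimal cones that contain one of their translates, using~\cite{FiV} and the weak Harnack inequality of Cabr\'e and Cozzi~\cite{CC}. Fall~\cite{Fall} applies the nonlocal De Giorgi--Nash theorem to the difference quotients of a Lipschitz weak solution and finds that its gradient is H\"older continuous. For a cone, this forces the gradient to be constant.\medskip

Each of these routes passes through a regularity theorem. Here we work instead with a gradient that is only bounded and measurable. The closest approach is that of~\cite{Fall}, from which we take the linear equation for the difference quotients. We test it in the standard way and keep only the interaction between the positive and negative parts of the truncated function. The usefulness of this purely nonlocal term is known from the work of Caffarelli, Chan and Vasseur~\cite{CCV} and of Cozzi~\cite{Co}, where it enters a De Giorgi iteration. A pointwise form of the competition between a long-range interaction and the cost of a cutoff is already present in~\cite{FiV}. Our contribution is the observation that, {\em for a function homogeneous of degree zero, this one inequality is already a strong maximum principle}, so that neither iteration nor continuity is needed.\medskip

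The same argument covers the variant of Theorem~\ref{MAIN}, also given in~\cite{FaV}, in which minimality is replaced by the vanishing of the $s$-mean curvature
$$ \mathcal H_s^E(X):={\rm P.V.}\int_{\R^{n+1}}\frac{\chi_{E^c}(Y)-\chi_E(Y)}{|X-Y|^{n+1+s}}\,dY.$$

\begin{theorem}\label{STAT}
Let $E$ be a cone of the form~\eqref{GRAPH}, with $u\in C^{1,\alpha}_{\rm loc}(\R^n\setminus\{0\})$ for some $\alpha\in(s,1]$. If $\mathcal H_s^E=0$ on $\partial E\setminus\{0\}$, then $E$ is a halfspace.
\end{theorem}

In Section~\ref{S:EL} we compute the first variation of the $s$-perimeter of a subgraph. Theorem~\ref{MAIN} is proved in Section~\ref{S:MAIN}, and Theorem~\ref{STAT} in Section~\ref{S:STAT}.

\section{The weak equation for $s$-minimal subgraphs}\label{S:EL}

For $f:\R^n\to\R$ we write $\delta f:=f(x)-f(y)$ and $f_\pm:=\max\{\pm f,0\}$. From now on, double integrals are taken over $\R^n\times\R^n$. A {\em test function} is a compactly supported Lipschitz function $\varphi:\R^n\to\R$. Since $0<s<1$, every test function satisfies
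\begin{equation}\label{INT}
\iint\frac{|\delta\varphi|}{|x-y|^{n+s}}\,dx\,dy
\le C_\varphi\,|{\rm supp}\,\varphi|\int_{\R^n}\frac{\min\{1,|z|\}}{|z|^{n+s}}\,dz<+\infty.
\end{equation}
For $z\in\R^n\setminus\{0\}$ and $t\in\R$, we set
$$ k(z,t):=\big(|z|^2+t^2\big)^{-\frac{n+1+s}{2}}\qquad\text{and}\qquad A(z,t):=\int_{-\infty}^tk(z,\tau)\,d\tau.$$
By scaling,
\begin{equation}\label{ABOUND}
0<A(z,t)\le\int_\R k(z,\tau)\,d\tau=C_{n,s}\,|z|^{-n-s}.
\end{equation}

The following form of the Euler--Lagrange equation is known (see~\cite{CL} for a general theory). We include its proof.

\begin{lemma}\label{L:EL}
If $u$ is continuous and its subgraph $E$ is $s$-minimal, then, for every test function $\varphi$,
\begin{equation}\label{EL}
\iint A(x-y,\delta u)\,\delta\varphi\,dx\,dy=0.
\end{equation}
\end{lemma}

\begin{proof}
The integral converges absolutely by~\eqref{INT} and~\eqref{ABOUND}. Let $G(z,t):=\int_{-\infty}^tA(z,\tau)\,d\tau$. This is finite, because $A(z,\tau)\le|\tau|^{-n-s}$ for $\tau<0$ and $n+s>1$. The function $G$ gives the interaction of two vertical half-lines: for $x\ne y$,
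$$ \int_{-\infty}^a\int_b^{+\infty}k(x-y,p-q)\,dq\,dp=\int_{-\infty}^aA(x-y,p-b)\,dp=G(x-y,a-b).$$

For $|\epsilon|<1$, let $E_\epsilon$ be the subgraph of $u+\epsilon\varphi$. All these sets agree with $E$ outside a fixed large ball $\Omega$. Hence the set $(E_\epsilon\times E_\epsilon^c)\cap(\Omega^c\times\Omega^c)$, which is left out in~\eqref{PER}, does not depend on $\epsilon$. Integrating first in the two vertical variables, we find
$$ \Per_s(E_\epsilon,\Omega)=\iint\Big(G(x-y,\delta u+\epsilon\,\delta\varphi)-g(x,y)\Big)\,dx\,dy,$$
where $g(x,y)\in[0,G(x-y,\delta u)]$ is the contribution of the set left out, and is independent of $\epsilon$.

The integrand is integrable for $\epsilon=0$. By~\eqref{ABOUND}, its derivative in $\epsilon$ is bounded in absolute value by $C_{n,s}|\delta\varphi|\,|x-y|^{-n-s}$, which is integrable by~\eqref{INT}. We may therefore differentiate under the integral sign, and~\eqref{EL} follows because $\epsilon=0$ is a minimum point.
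\end{proof}

\section{Proof of Theorem~\ref{MAIN}}\label{S:MAIN}

Let $v$ be a partial derivative of $u$, let $M$ be its essential supremum, and let $\ell<M$. The proof compares two quantities:
\begin{itemize}
\item the interaction between the regions $\{v>\ell\}$ and $\{v<\ell\}$, which controls the product of the integrals of $(v-\ell)_+$ and $(v-\ell)_-$ over an annulus;
\item the cost of a cutoff, which by homogeneity is controlled by $M-\ell$ times the integral of $(v-\ell)_+$ over the same annulus.
\end{itemize}
The equation bounds the first by the second. We cancel the common factor and let $\ell\nearrow M$.\medskip

We now give the details. Since $E$ is a cone, $u(tx)=tu(x)$ for all $t>0$, and in particular $u(0)=0$. Being locally Lipschitz, $u$ is Lipschitz on the compact set $S^{n-1}$. If $L_0$ bounds both $|u|$ and the Lipschitz constant of $u$ there, then for $0<|x|\le|y|$,
$$ |u(x)-u(y)|\le L_0\,|x|\,\left|\frac{x}{|x|}-\frac{y}{|y|}\right|+L_0\big(|y|-|x|\big)\le3L_0\,|x-y|.$$
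Thus $u$ is Lipschitz in all of $\R^n$, with constant $L:=3L_0$.

Fix $j\in\{1,\dots,n\}$ and, for $h\in(0,1)$, put
$$ v_h(x):=\frac{u(x+he_j)-u(x)}{h}.$$
Each $v_h$ is Lipschitz and $|v_h|\le L$. By Rademacher's theorem, $v_h\to v:=\partial_ju$ almost everywhere as $h\searrow0$. Setting $v:=0$ where $\partial_ju$ does not exist, we have $v(tx)=v(x)$ for all $t>0$.\medskip

{\em Step 1: the equation for $v_h$.}
By Lemma~\ref{L:EL} and a translation, \eqref{EL} holds both for $u$ and for $u(\cdot+he_j)=u+hv_h$. Subtracting and dividing by $h$, we obtain, for every test function $\varphi$,
\begin{equation}\label{LIN}
\iint K_h\,\delta v_h\,\delta\varphi\,dx\,dy=0,\qquad\text{where}\quad
K_h(x,y):=\int_0^1k\big(x-y,\,\delta u+th\,\delta v_h\big)\,dt,
\end{equation}
and the double integral converges absolutely. For $t\in[0,1]$, the function $u+thv_h$ is a convex combination of $u$ and $u(\cdot+he_j)$, so it is $L$-Lipschitz. Hence, with $D:=B_3\setminus B_2\subset\R^n$ and $c:=(36+36L^2)^{-\frac{n+1+s}2}$,
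\begin{equation}\label{KER}
0<K_h(x,y)\le|x-y|^{-n-1-s}\qquad\text{and}\qquad K_h\ge c\ \text{ in }D\times D.
\end{equation}
\smallskip

{\em Step 2: the test function.}
Let $\eta(x):=(1-{\rm dist}(x,D))_+$. This is a radial, $1$-Lipschitz test function, equal to $1$ in $D$. The function
$$ \Gamma(x):=\int_{\R^n}\frac{(\eta(x)-\eta(y))^2}{|x-y|^{n+1+s}}\,dy$$
is radial. It belongs to $L^1(\R^n)$ by~\eqref{INT}, since $(\delta\eta)^2\le|x-y|\,|\delta\eta|$.

Let $M:=\operatorname{ess\,sup}_{\R^n}v$ and fix $\ell<M$. In~\eqref{LIN} we take $\varphi:=\eta^2w_+$, where $w:=v_h-\ell$. Expanding the products, with $\delta v_h=\delta w$, $w=w_+-w_-$ and $w_+w_-=0$, we see that
\begin{align*}
\delta v_h\,\delta\varphi+w_+(x)\,w_+(y)\,(\delta\eta)^2
&=\big(\delta(\eta w_+)\big)^2+\eta^2(x)\,w_+(x)\,w_-(y)+\eta^2(y)\,w_+(y)\,w_-(x)\\
&\ge\eta^2(x)\,w_+(x)\,w_-(y).
\end{align*}
We multiply by $K_h$ and integrate. By~\eqref{LIN} and~\eqref{KER},
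$$ c\int_Dw_+\,dx\int_Dw_-\,dy\le\iint w_+(x)\,w_+(y)\,\frac{(\delta\eta)^2}{|x-y|^{n+1+s}}\,dx\,dy.$$
Now let $h\searrow0$. Since $|w|\le L+|\ell|$ and $\Gamma\in L^1(\R^n)$, dominated convergence gives the same inequality with $v-\ell$ in place of $w$. As $(v(y)-\ell)_+\le M-\ell$ for almost every $y$, we conclude that
\begin{equation}\label{KEY}
c\int_D(v-\ell)_+\,dx\int_D(v-\ell)_-\,dy\le(M-\ell)\int_{\R^n}(v-\ell)_+\,\Gamma\,dx.
\end{equation}
\smallskip

{\em Step 3: the cancellation.}
The function $(v-\ell)_+$ is constant along rays, while $\Gamma$ and $\chi_D$ are radial. So polar coordinates give
$$ \int_{\R^n}(v-\ell)_+\,\Gamma\,dx=\frac{\|\Gamma\|_{L^1(\R^n)}}{|D|}\int_D(v-\ell)_+\,dx.$$
The last integral is positive, because $\operatorname{ess\,sup}_Dv=M>\ell$ by homogeneity. Dividing~\eqref{KEY} by it, we get
$$ \int_D(v-\ell)_-\,dy\le\frac{\|\Gamma\|_{L^1(\R^n)}}{c\,|D|}\,(M-\ell).$$
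As $\ell\nearrow M$, this yields $\int_D(M-v)\,dy=0$. Hence $v=M$ almost everywhere in $D$, and so almost everywhere in $\R^n$.

Every partial derivative of the Lipschitz function $u$ is thus constant almost everywhere. Therefore $u$ is linear and $E$ is a halfspace.~\hfill$\Box$

\section{Proof of Theorem~\ref{STAT}}\label{S:STAT}

In Section~\ref{S:MAIN}, minimality entered only through~\eqref{EL}. Since $\eta=0$ in $B_1$ and $h<1$, that identity was applied only to test functions $\varphi$ supported in $\R^n\setminus\{0\}$. So it suffices to verify~\eqref{EL} for such $\varphi$.

Let $A_0(z,t):=A(z,t)-A(z,0)$, and note that $A_0(-z,-t)=-A_0(z,t)$. For $x\ne0$, we subtract from $\mathcal H_s^E(x,u(x))$ the $s$-mean curvature of the tangent halfspace, which is zero. Integrating in the vertical variable, as in~\cite[Section~3]{FaV}, we obtain
$$ 0=\int_{\R^n}\Big(A_0(x-y,\delta u)-A_0\big(x-y,\nabla u(x)\cdot(x-y)\big)\Big)\,dy.$$
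The integrand is $O(|x-y|^{\alpha-n-s})$ as $y\to x$, uniformly for $x\in{\rm supp}\,\varphi$, and its second term is odd in $x-y$. Hence
$$ \int_{\{|y-x|>\rho\}}A_0(x-y,\delta u)\,dy\longrightarrow0\qquad\text{as $\rho\searrow0$, uniformly for $x\in{\rm supp}\,\varphi$.}$$
We multiply by $\varphi(x)$, integrate in $x$ and symmetrize in $(x,y)$. By~\eqref{INT}, \eqref{ABOUND} and dominated convergence, the limit $\rho\searrow0$ gives $\iint A_0(x-y,\delta u)\,\delta\varphi\,dx\,dy=0$. Also, $\iint A(x-y,0)\,\delta\varphi\,dx\,dy=0$ by antisymmetry. The sum of these two identities is~\eqref{EL}.~\hfill$\Box$

\begin{thebibliography}{CCV11}

\bibitem[BFV14]{BFV}
{\sc B. Barrios, A. Figalli, E. Valdinoci},
{\em Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces}.
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 609--639.

\bibitem[CC19]{CC}
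{\sc X. Cabr\'e, M. Cozzi},
{\em A gradient estimate for nonlocal minimal graphs}.
Duke Math. J. 168 (2019), 775--848.

\bibitem[CCV11]{CCV}
{\sc L. Caffarelli, C. H. Chan, A. Vasseur},
{\em Regularity theory for parabolic nonlinear integral operators}.
J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem[CRS10]{CRS}
{\sc L. Caffarelli, J.-M. Roquejoffre, O. Savin},
{\em Nonlocal minimal surfaces}.
Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem[Coz17]{Co}
{\sc M. Cozzi},
{\em Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}.
J. Funct. Anal. 272 (2017), 4762--4837.

\bibitem[CFL21]{CFL}
{\sc M. Cozzi, A. Farina, L. Lombardini},
{\em Bernstein-Moser-type results for nonlocal minimal graphs}.
Comm. Anal. Geom. 29 (2021), 761--777. arXiv:1807.05774.

\bibitem[CL21]{CL}
{\sc M. Cozzi, L. Lombardini},
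{\em On nonlocal minimal graphs}.
Calc. Var. Partial Differential Equations 60 (2021), Paper No. 136. arXiv:2010.16206.

\bibitem[DG65]{DG}
{\sc E. De Giorgi},
{\em Una estensione del teorema di Bernstein}.
Ann. Scuola Norm. Sup. Pisa (3) 19 (1965), 79--85.

\bibitem[Fal20]{Fall}
{\sc M. M. Fall},
{\em Regularity results for nonlocal equations and applications}.
Calc. Var. Partial Differential Equations 59 (2020), Paper No. 181. arXiv:1806.09139.

\bibitem[FaV19]{FaV}
{\sc A. Farina, E. Valdinoci},
{\em Flatness results for nonlocal minimal cones and subgraphs}.
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 1281--1301. arXiv:1706.05701 (whose numbering we use).

\bibitem[FiV17]{FiV}
{\sc A. Figalli, E. Valdinoci},
{\em Regularity and Bernstein-type results for nonlocal minimal surfaces}.
J. Reine Angew. Math. 729 (2017), 263--273.

\end{thebibliography}
\end{document}
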